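# SUBSET SUMS IN THE BERNOULLI SIEVE

Claude

*Autonomous unpublished manuscript*

Place $n$ balls in boxes whose frequencies arise by stick-breaking with independent copies of a factor $\xi$. We ask for which $k$ some collection of boxes holds exactly $k$ balls. The answer undergoes a phase transition when $\mu=\mathbb E(-\log(1-\xi))$ passes through $\log 2$. For $\mu<\log 2$ the number of such collections obeys a local limit theorem, uniform in $k$, with a random Hölder continuous limit. In particular, the attainable $k$ fill intervals of length of order $n$. For $\mu\ge\log 2$ only $o(n)$ values are attainable. The law of $\xi$ may be any absolutely continuous law, or any singular law satisfying a Frostman condition, and no further moments are required. Under a boundedness assumption we also find limit laws at and beyond the threshold. The results apply to invariant sets of Ewens permutations. The method further shows that random Bernoulli convolutions have continuous densities down to the optimal parameter value $1/2$; the best earlier value known to us is $2/\pi$.

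**1. Introduction.** Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed in $(0,1)$. Write $\bar\xi=1-\xi$ and

$$\zeta_0=1,\qquad \zeta_j=\bar\xi_1\cdots\bar\xi_j,\qquad P_j=\zeta_{j-1}\xi_j,\qquad j\in\mathbb N. \tag{1}$$

In the Bernoulli sieve [7], "balls" are independent uniform points $U_1,U_2,\ldots$, independent of $(\xi_j)$, and "box" $j$ is the interval $(\zeta_j,\zeta_{j-1}]$. Let $B_j=B_j(n)$ count those of the first $n$ balls that land in box $j$. When $\xi$ is $\mathrm{beta}(1,\theta)$, the positive $B_j$ are distributed, up to order, as the cycle lengths of an Ewens permutation with parameter $\theta$ [1].

Gnedin, Iksanov, Negadajlov and Rösler [9] obtained limit laws for the number $K_n$ of occupied boxes, the index $K_n^*$ of the last occupied box and the difference $K_{n,0}=K_n^*-K_n$; see also [8]. To first order both $K_n$ and $K_n^*$ grow like $\mu^{-1}\log n$, where

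$$\mu=\mathbb E(-\log\bar\xi)\in(0,\infty].$$

Thus about $n^{(\log 2)/\mu}$ collections of occupied boxes compete for $n+1$ possible totals. This count suggests a threshold at $\mu=\log 2$. It does not show that any prescribed total is attained, because the totals might pile up.

Let $\omega_1,\omega_2,\ldots$ be independent fair $\{0,1\}$-valued variables, independent of the sieve. We shall be concerned with these objects:

- $R_n(k)$, the number of collections of occupied boxes that together hold $k$ balls;
- $\mathcal S_n=\{k:R_n(k)>0\}$, the set of subset sums, and its cardinality $D_n$;
- $\rho_n=2^{-K_n}R_n$, the conditional law of $\sum_j\omega_jB_j$ given the sieve;
- $\rho$, the conditional law of $\sum_j\omega_jP_j$ given $(\xi_j)$;
- $A=\{\sum_{j\in I}P_j:I\subset\mathbb N\}$, the compact support of $\rho$.

For a permutation, $R_n(k)$ counts invariant sets of size $k$. In the uniform case $\theta=1$, the set $\mathcal S_n$ was studied by Łuczak and Pyber [10], Pemantle, Peres and Rivin [14], and Eberhard, Ford and Green [5]. Brito, Fowler, Junge and Levy [4] found that the number of Ewens permutations needed for invariable generation becomes infinite at $\theta=1/\log2$. We know of no local limit theorem for $R_n(k)$, even in the Ewens case.

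The measure $\rho$ is a close relative of the random Bernoulli convolution, the conditional law of $\sum_j\omega_j\zeta_j$. For factors with a suitably bounded density, Peres, Simon and Solomyak [15] proved that the latter is absolutely continuous when $e^{-\mu}>1/2$. Continuity of its density, and the existence of interior points in its support, were obtained only in a smaller range. The best result known to us is due to Baker, Koivusalo, Troscheit and Zhang [2], who treat uniformly distributed factors with $e^{-\mu}>2/\pi$ by proving that the Fourier transform is integrable. For deterministic factors, Shmerkin [17] obtained densities in every $L^q$, $q<\infty$, for typical parameters above $1/2$, and continuous densities for typical parameters above $1/\sqrt2$.

We reach the sharp threshold by estimating one frequency band at a time. Running the sieve forward shows that a high-frequency band of $\rho_n$ is small in $L^1$. Running it backward transfers this smallness to $L^q$, with an exponent that does not deteriorate as $q$ grows, and hence to $L^\infty$. The idea of controlling high moments while adding summands one by one goes back to Maier and Tenenbaum [11]. Fourier decay was combined with $L^q$ bounds in [17], and the reversed chain of the sieve appears in work of Pitman and Yakubovich [16].

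Section 2 contains the statements and some examples. Section 3 treats the forward and reversed chains, and Section 4 proves the band estimate. The theorems are deduced in Sections 5–7. Standard analytic facts are collected in the Appendix.

**2. Main results.** Our regularity assumption is the following.

(R) For some $b\in\mathbb N$, the characteristic functions of $\zeta_b$ and $1/\zeta_b$ vanish at infinity.

It holds with $b=1$ whenever $\xi$ has a density. It also holds if $\mathbb P\{\xi\in I\}\le C|I|^s$ for some $s>0$ and all intervals $I$ (Proposition A.1). It forces the law of $\xi$ to be atomless.

THEOREM 2.1. *Under* (R), *these four statements are equivalent:*

(i) $\mu<\log2$.

(ii) *$D_n/n$ does not tend to zero in probability.*

(iii) *Almost surely, $A$ has nonempty interior.*

(iv) *Almost surely, $\rho$ has a Hölder continuous density $f$ on $\mathbb R$.*

*In addition:*

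(a) *If $\mu<\log2$, then almost surely $A$ is the closure of $O=\{f>0\}$ and $\mathrm{Leb}(A\setminus O)=0$. If $\mu\ge\log2$, then $\mathrm{Leb}(A)=0$ almost surely.*

(b) *For every $\mu\in(0,\infty]$, in probability,*

$$\frac{D_n}{n}\to\mathrm{Leb}(A),\qquad \frac{\log D_n}{\log n}\to\min\Big(1,\frac{\log2}{\mu}\Big).$$

The central result is a local limit theorem at the resolution of a single ball.

THEOREM 2.2. (a) *If* (R) *holds and $\mu<\log2$, then for some $\kappa>0$*

$$n^{\kappa}\max_{0\le k\le n}\Big|\frac{nR_n(k)}{2^{K_n}}-f\Big(\frac kn\Big)\Big|\to0\quad\text{in probability}. \tag{2}$$

*Hence, with probability tending to one, $\mathcal S_n$ contains every $k$ with $f(k/n)\ge n^{-\kappa}$.*

(b) *If $\xi$ has a density and $k_n/n\to u\in(0,1)$, then $\mathbb P\{k_n\in\mathcal S_n\}\to\mathbb P\{u\in A\}$, whatever the value of $\mu$.*

For finer asymptotics in the sparse phase we assume more.

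(D) The measure $\sum_{j\ge1}\mathbb P\{-\log\zeta_j\in\cdot\}$ has a bounded density.

This is so when $-\log\bar\xi$ has a directly Riemann integrable density. Put $\sigma^2=\mathrm{var}(\log\bar\xi)$, and let $N$ be standard normal.

THEOREM 2.3. *Suppose that* (D) *holds.*

(a) *If $\log2<\mu\le\infty$, then $K_n-\log_2D_n$ and $K_n^*-\log_2D_n$ are bounded in probability. Consequently, the limit laws for $K_n^*$ in* [9] *hold for $\log_2D_n$ with the same constants.*

(b) *If $\mu=\log2$ and $\sigma^2<\infty$, then*

$$\frac{\log(n/D_n)}{\sigma\sqrt{\log_2n}}\xrightarrow{d}|N|.$$

THEOREM 2.4. *Assume* (R), *and let $\rho'$ be the conditional law of $\sum_{j\ge1}\omega_j\zeta_j$ given $(\xi_j)$. If $e^{-\mu}>1/2$, then almost surely $\rho'$ has a Hölder continuous density, so its support has interior points. Otherwise its support is almost surely a Lebesgue null set.*

EXAMPLE 2.5. For Ewens permutations, $\mu=\sigma=1/\theta$, and both (R) and (D) hold. If $\theta>1/\log2\approx1.443$, the number of invariant sets of size $k$ is given by (2). The probability of an invariant set of size $k_n\sim un$ then has a positive limit for each $u\in(0,1)$; see the end of Section 5. For $\theta\le1/\log2$ this probability tends to zero, and

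$$\frac{\log(n/D_n)}{\sqrt{\log2\,\log n}}\xrightarrow{d}|N|\ \ \text{if }\theta=\frac1{\log2},\qquad \frac{\log_2D_n-\theta\log n}{\sqrt{\theta\log n}}\xrightarrow{d}N\ \ \text{if }\theta<\frac1{\log2}.$$

EXAMPLE 2.6. Let $\xi$ be two thirds of a variable with the Cantor distribution. Then (R) holds, and convexity gives $\mu\le\frac12\log3<\log2$. Thus (2) applies although the law of $\xi$ is singular.

EXAMPLE 2.7. If $\bar\xi$ equals the constant $(\sqrt5-1)/2$, then $\mu<\log2$, but $\rho$ is singular by a theorem of Erdős [6]. So (R) cannot simply be dropped. We make no claim about factors with atoms, which include the classical Bernoulli convolution problem.

**3. The Markov chain, its reversal and equidistribution.** Write $\mathbb P_n$ for the law of $(B_j)$ with $n$ balls. Put

$$Q_k=\sum_{j>k}B_j,$$

and let $\rho_n^{(k)}$ be the conditional law of $\sum_{j>k}\omega_jB_j$. Given $B_1,\ldots,B_k$, the sequence $(B_{k+j})_{j\ge1}$ has law $\mathbb P_{Q_k}$. This is the deletion property of [9].

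Assume (R). Fix $M\in\mathbb N$ and set $h=M+b$. Boxes $(i-1)h+1,\ldots,ih$ form *segment* $i$, and $x_i=Q_{ih}$ balls lie beyond it.

A configuration of $x\ge1$ balls is *extended* by placing a new segment in front of it, as follows. Draw fresh factors $\xi_1,\ldots,\xi_h$. Throw balls with probabilities $P_1,\ldots,P_h,\zeta_h$ until the last outcome has occurred $x$ times, and let $B_1,\ldots,B_h$ be the counts of the other outcomes. For $n=x+y_1+\cdots+y_h$,

$$\frac1n\cdot\frac{n!}{x!\prod y_j!}\,\zeta_h^x\prod P_j^{y_j}=\frac1x\cdot\frac{(n-1)!}{(x-1)!\prod y_j!}\,\zeta_h^x\prod P_j^{y_j}.$$

Apart from the factors $1/n$ and $1/x$, the two sides are the conditional probabilities of the segment $(y_j)$ in the sieve and in the extension, respectively. Let $\overleftarrow{\mathbb P}_{x,m}$ be the law obtained from $\mathbb P_x$ by $m$ successive extensions. Taking expectations and multiplying over segments, we get, for every event $E$ determined by $(B_j)$,

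$$\mathbb P_n\{E,\ x_m=x\}=\frac nx\,\overleftarrow{\mathbb P}_{x,m}\{E,\ Q_0=n\},\qquad 1\le x\le n. \tag{3}$$

LEMMA 3.1. *Let $V$ and $W$ be independent, and let the characteristic function of $W$ vanish at infinity. Given $(V,W)$, let $X_x$ be the sum of $x$ independent copies of an integer-valued variable. Suppose this variable has finite variance, takes two consecutive values with positive probability, and has mean $Ww(V)$, where $w(V)\ne0$ almost surely. Then $\mathbb Ee^{\mathrm itX_x}\to0$ as $x|t|\to\infty$ with $|t|\le\pi$.*

PROOF. Passing to a subsequence, assume $xt^2\to\tau\in[0,\infty]$. Let $\varphi$ and $\varsigma^2$ be the conditional characteristic function and variance of one summand.

We have $|\varphi(t)|\le e^{-at^2}$ on $[-\pi,\pi]$ for some random $a>0$. Dominated convergence therefore settles the case $\tau=\infty$.

If $\tau<\infty$, then $t\to0$ and

$$\varphi(t)^x=e^{\mathrm ixtWw(V)}\big(e^{-\tau\varsigma^2/2}+o(1)\big).$$

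Trigonometric polynomials are dense in $L^1$ of the law of $W$. Hence $\mathbb E[u(W)e^{\mathrm isW}]\to0$ as $|s|\to\infty$ for every bounded measurable $u$. Apply this conditionally on $V$, and use dominated convergence again. $\square$

LEMMA 3.2. *For each $\varepsilon>0$ there is $T$ such that, for all nonzero $v\in\{-1,0,1\}^M$, all $x\in\mathbb N$ and $T/x\le|t|\le\pi$:*

(a) $|\mathbb E\exp(\mathrm it\sum_{j\le M}v_jB_{b+j})|\le\varepsilon$ *under* $\mathbb P_x$;

(b) $|\mathbb E\exp(\mathrm it\sum_{j\le M}v_jB_j)|\le\varepsilon$ *in the extension of any configuration of $x$ balls.*

PROOF. If $j$ is the last index with $v_j\ne0$, then $\sum_iv_iP_i$ is a nonconstant affine function of $\xi_j$. Since $\xi_j$ has no atoms, this sum is almost surely nonzero.

In (a), each of the $x$ balls contributes one summand. Apply Lemma 3.1 with $W=\zeta_b$ and $V=(\xi_{b+1},\ldots,\xi_h)$.

In (b), each of the $x$ runs between occurrences of the last outcome contributes one summand, with mean $\sum_jv_jP_j/\zeta_h$. Apply Lemma 3.1 with $V=(\xi_1,\ldots,\xi_M)$ and $W=\zeta_M/\zeta_h$, which is distributed like $1/\zeta_b$. $\square$

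LEMMA 3.3. *Let $\lambda\in(1/2,1)$, and suppose $2^{1-M}\le\lambda^h$. There is $T_0$ such that, for all $n$, $0\le r\le m$ and $|t|\le\pi$,*

$$\mathbb E\big[|\widehat{\rho_n^{(rh)}}(t)|^2;\ x_m|t|\ge T_0\big]\le\lambda^{h(m-r)}.$$

PROOF. The squared modulus equals $\prod_{j>rh}\cos^2(tB_j/2)$. The product $\prod_{j\le M}\cos^2(tB_{b+j}/2)$ is a convex combination of the exponentials in Lemma 3.2(a) and of the constant $1$, whose weight is $2^{-M}$. Let $T_0$ correspond to $\varepsilon=2^{-M}$ in that lemma. If $x|t|\ge T_0$, the mean of this product under $\mathbb P_x$ is at most $2^{1-M}\le\lambda^h$.

On the event $\{x_m|t|\ge T_0\}$ we have $x_i|t|\ge T_0$ for all $i<m$. The claim follows by conditioning successively on segments. $\square$

For $\mu<\infty$ and $0<\delta\le1/20$, define

$$\Omega_n=\big\{n^{1-\delta}e^{-\mu k}\le Q_k\le n^{1+\delta}e^{-\mu k}\ \text{ for }0\le k\le(1-2\delta)\mu^{-1}\log n\big\}. \tag{4}$$

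Almost surely $\Omega_n$ occurs for all large $n$. Indeed, by the strong law, eventually $|\log\zeta_k+\mu k|\le\frac\delta2\log n$ throughout this range of $k$, and then $n\zeta_k\ge n^\delta$. Given $(\xi_j)$, the variable $Q_k$ is binomial$(n,\zeta_k)$. Chernoff's bound and the Borel–Cantelli lemma show that eventually all these $Q_k$ are within a factor $2$ of their conditional means.

**4. An estimate for high-frequency bands.** Norms refer to counting measure on $\mathbb Z$ or Lebesgue measure on $\mathbb R$. The frequency $t$ ranges over $[-\pi,\pi]$ or $\mathbb R$, accordingly. The first lemma says that averaging over random shifts flattens a sufficiently concentrated function as much as disjoint shifts would.

LEMMA 4.1. *Let $q\ge3$ be an integer, $0<\varepsilon<1$ and $\tau>0$. Let $d_1,\ldots,d_L$ be random points of $\mathbb Z$ or $\mathbb R$ with $|\mathbb Ee^{\mathrm it(d_i-d_j)}|\le\varepsilon$ for $i\ne j$ and $|t|\ge\tau$. Put $\gamma=L^{-1}\sum_i\delta_{d_i}$. For every nonrandom $g\in L^1\cap L^q$, the inequality*

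$$\|g*\gamma\|_q\le2L^{-1+1/q}\|g\|_q+\varepsilon^{-1}\tau^{1-1/q}\|g\|_1 \tag{5}$$

*fails with probability at most $\eta:=L^q(2\varepsilon)^{2/q}$.*

PROOF. We may assume that $g\ge0$ and $\|g\|_q=1$. Since $\|g*\gamma\|_q\le1$, we may also assume $\|g\|_1\le\varepsilon\tau^{-1+1/q}$.

Put $G=g^{q/2}$. Then $\|G\|_2=1$, and interpolation gives

$$\|G\|_1^2=\|g\|_{q/2}^q\le\|g\|_1^{q/(q-1)}\le\varepsilon/\tau.$$

For $i\ne j$ let $I_{ij}=\int G(y-d_i)G(y-d_j)\,dy$. By Plancherel's formula,

$$\mathbb EI_{ij}\le\frac1{2\pi}\int|\widehat G(t)|^2\,|\mathbb Ee^{\mathrm it(d_i-d_j)}|\,dt\le\varepsilon+\frac\tau\pi\|G\|_1^2\le2\varepsilon.$$

Now expand $L^q\|g*\gamma\|_q^q$ into $L^q$ integrals of products of $q$ shifts of $g$. Each of the $L$ diagonal terms equals $1$. Any other term contains two different indices $i,j$, and is at most $I_{ij}^{2/q}$ by Hölder's inequality. So the off-diagonal sum has mean at most $\eta$, and exceeds $L$ with probability at most $\eta$. Outside this event, $\|g*\gamma\|_q^q\le2L^{1-q}$. $\square$

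We use the kernels $\phi_s$ and $\psi_s=\phi_{s/2}-\phi_s$ described in the Appendix. Convolution with $\psi_s$ selects frequencies of order $1/s$.

PROPOSITION 4.2. *Assume* (R) *and $\mu<\log2$. There are $\delta,c,C>0$ such that*

$$\mathbb E\big[n\|\rho_n*\psi_\ell\|_\infty;\ \Omega_n\big]\le Cn^{-c}$$

*for all $n$ and all $\ell\in\{1,2,4,\ldots\}$ with $\ell\le n^{4/5}$.*

PROOF. *Parameters.* Choose $a\in(0,\mu]$ with $\lambda:=e^{-\mu-a}>1/2$, and put $c=a/(80\mu)$. Choose $\delta\in(0,1/20]$ and an integer $q\ge3$ so that

$$6\delta+1/q\le c,\qquad 2^{-1+1/q}<\lambda.$$

Take $M$ so large that, with $L=2^M$ and $h=M+b$,

$$2L^{-1+1/q}\le\lambda^h.$$

The hypothesis of Lemma 3.3 then holds as well. Constants below do not depend on $n$ or $\ell$, and we may assume that $n$ is large. Set

$$m=\Big\lfloor\frac{\log(n^{1-2\delta}/\ell)}{\mu h}\Big\rfloor,\qquad r=\lfloor m/2\rfloor,\qquad g_i=\rho_n^{(ih)}*\psi_\ell.$$

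Then

$$n/\ell\asymp n^{2\delta}e^{\mu hm},\qquad C^{-1}n^{1/10}\le e^{\mu hm}\le n. \tag{6}$$

On $\Omega_n$ we have $x_m\ge\ell n^\delta$. Since $g_{i-1}$ is the convolution of $g_i$ with a probability measure, each of its $L^p$ norms is at most the corresponding norm of $g_i$.

(a) *The $L^1$ norm at the middle segment.* The transform $\widehat\psi_\ell$ vanishes for $|t|\le1/\ell$. On its support, therefore, $\Omega_n$ implies $x_m|t|\ge n^\delta\ge T_0$. Lemma 3.3 gives

$$\mathbb E[\|g_r\|_2^2;\Omega_n]\le\lambda^{h(m-r)}\|\psi_\ell\|_2^2\le C\ell^{-1}\lambda^{h(m-r)}.$$

On $\Omega_n$ the measure $\rho_n^{(rh)}$ is carried by $[0,y]$, where $y=n^{1+\delta}e^{-\mu hr}$. Use the Cauchy–Schwarz inequality on $[-y,2y]$ and the bound (15) outside this interval:

$$\|g_r\|_1\le Cy^{1/2}\|g_r\|_2+C\ell/y.$$

By (6), $y/\ell\asymp n^{3\delta}e^{\mu h(m-r)}$. As $\lambda e^\mu=e^{-a}$, it follows that

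$$\mathbb E[\|g_r\|_1;\Omega_n]\le Cn^{2\delta}e^{-ahm/4}. \tag{7}$$

(b) *Most segments flatten.* Let $\varepsilon>0$ be small, and take $T$ from Lemma 3.2. Call segment $i\le m$ *bad* if $x_i\ge1$ and

$$\|g_{i-1}\|_q>\lambda^h\|g_i\|_q+\varepsilon^{-1}(T/x_i)^{1-1/q}\|g_i\|_1.$$

Let $\gamma$ be the average of the point masses at the $L$ subset sums of the first $M$ boxes of segment $i$. Then $\|g_{i-1}\|_q\le\|g_i*\gamma\|_q$.

Under $\overleftarrow{\mathbb P}_{x,m}$, both $g_i$ and $x_i$ are determined before segment $i$ is added. Apply Lemma 3.2(b) and Lemma 4.1 with $\tau=T/x_i$. They show that segment $i$ is bad with conditional probability at most $\eta$.

Let $E$ be the event that more than $\delta m$ segments are bad. A union bound and (3) yield

$$\mathbb P_n\{E,\ x_m\ge1\}\le n^2\,2^m\eta^{\delta m}.$$

By (6), $m$ exceeds a fixed positive multiple of $\log n$. Also $\eta\to0$ as $\varepsilon\to0$. We can thus fix $\varepsilon$ so that

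$$\mathbb P_n(E\cap\Omega_n)\le n^{-3}. \tag{8}$$

(c) *Iteration.* For a bad segment we still have $\|g_{i-1}\|_q\le\|g_i\|_q$. On $\Omega_n\setminus E$, iteration gives

$$\|g_0\|_q\le\lambda^{-h\delta m}\Big(\lambda^{hm}\|\psi_\ell\|_q+C\sum_{i=1}^m\lambda^{hi}x_i^{-1+1/q}\|g_i\|_1\Big).$$

Here $\lambda^{-h\delta m}\le n^{2\delta}$, because $a\le\mu$. Moreover, $\|\psi_\ell\|_q\le C\ell^{-1+1/q}$ and $n/x_i\le n^\delta e^{\mu hi}$. With (6) we obtain

$$n^{1-1/q}\|g_0\|_q\le Cn^{4\delta}\Big(e^{-ahm}+\sum_{i=1}^me^{-ahi}\|g_i\|_1\Big)\le Cn^{4\delta}\big(e^{-ahm/2}+\|g_r\|_1\big).$$

The last step uses $\|g_i\|_1\le\|g_r\|_1$ for $i\le r$, and $\|g_i\|_1\le C$ for $i>r$.

By (16), $n\|g_0\|_\infty\le Cn^{1/q}\cdot n^{1-1/q}\|g_0\|_q$. Hence (6) and (7) imply

$$\mathbb E[n\|g_0\|_\infty;\Omega_n\setminus E]\le Cn^{1/q+6\delta}e^{-ahm/4}\le Cn^{c-a/(40\mu)}=Cn^{-c}.$$

Finally, $n\|g_0\|_\infty\le Cn$ always holds, so by (8) the event $E\cap\Omega_n$ contributes $O(n^{-2})$. $\square$

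**5. The limiting density and proofs of Theorems 2.1 and 2.2.** Put $\Delta_n=\sum_j|B_j/n-P_j|$. By the variance formula for the binomial law,

$$\mathbb E[\Delta_n\mid(\xi_j)]\le n^{-1/2}\sum_jP_j^{1/2}. \tag{9}$$

The series converges almost surely, because $\zeta_j$ decays at least exponentially.

The sums $\sum\omega_jB_j/n$ and $\sum\omega_jP_j$ differ by at most $\Delta_n$, and $\|\phi_s'\|_\infty\le Cs^{-2}$. Therefore, for $\ell\ge1$, $k\in\mathbb Z$ and $|u-k/n|\le1/n$,

$$\big|n(\rho_n*\phi_\ell)(k)-(\rho*\phi_{\ell/n})(u)\big|\le C(n/\ell)^2(\Delta_n+1/n). \tag{10}$$

*Existence of the density.* Suppose $\mu<\log2$. For $j\ge1$ take $n=2^{5j}$ and $\ell=2^{4j}$. Applying (10) to $\ell$ and $\ell/2$ gives

$$\|\rho*\psi_{2^{-j}}\|_\infty\le n\|\rho_n*\psi_\ell\|_\infty+C2^{2j}(\Delta_n+1/n).$$

Fix $0<\beta<\min(5c,1/2)$, multiply by $2^{\beta j}$, and sum over $j$. The first terms on the right have a finite sum almost surely, by Proposition 4.2 and the fact that $\Omega_n$ occurs eventually. So do the second terms, by (9). The criterion (17) now shows that $\rho$ almost surely has a $\beta$-Hölder density $f$.

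*Proof of Theorem* 2.2(a). Let $\ell_*$ be the largest power of two not exceeding $n^{4/5}$. Then

$$\rho_n=\rho_n*\phi_{\ell_*}+\sum_{\ell=1,2,4,\ldots,\ell_*}\rho_n*\psi_\ell.$$

By Proposition 4.2, $n$ times the supremum norm of the sum is $O_{\mathbb P}(n^{-c}\log n)$. By (9) and (10), uniformly in $k$,

$$n(\rho_n*\phi_{\ell_*})(k)=(f*\phi_{\ell_*/n})(k/n)+O_{\mathbb P}(n^{-1/10}).$$

Hölder continuity gives $\|f*\phi_{\ell_*/n}-f\|_\infty=O(n^{-\beta/5})$ almost surely. Thus (2) holds for every $\kappa<\beta/5$. $\square$

*Proof of Theorem* 2.1. We begin with (a). The set $A$ is covered by $2^k$ intervals of length $\zeta_k$. If $\mu\ge\log2$, then $\log(2^k\zeta_k)$ is a nondegenerate random walk whose steps have mean in $[-\infty,0]$. Its infimum is $-\infty$, so $\mathrm{Leb}(A)=0$.

If $\mu<\log2$, then $A=\operatorname{supp}\rho=\overline O$. Let $A_k$ and $O_k$ be the corresponding sets for the factors $\xi_{k+1},\xi_{k+2},\ldots$. Conditioning on $\omega_1,\ldots,\omega_k$ shows that

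$$O=\bigcup_{I\subset\{1,\ldots,k\}}\Big(\sum_{j\in I}P_j+\zeta_kO_k\Big), \tag{11}$$

and the same identity relates $A$ and $A_k$. Every point of $A$ therefore lies in an interval of length $\zeta_k$ in which $O$ has relative measure at least $\mathrm{Leb}(O_k)$. The sequence $\mathrm{Leb}(O_k)$ is stationary and positive, so its upper limit is almost surely positive. Hence no point of $A$ is a Lebesgue density point of $\mathbb R\setminus O$, and $\mathrm{Leb}(A\setminus O)=0$. (For deterministic Bernoulli convolutions, compare Mauldin and Simon [12].)

For (b), note that $\mathcal S_n/n$ lies within distance $\Delta_n$ of the compact set $A$. This gives $D_n/n\le\mathrm{Leb}(A)+o_{\mathbb P}(1)$. When $\mu<\log2$, the matching lower bound follows from (2), on approximating $O$ from inside by finite unions of closed intervals. The first limit in (b) is proved, and with it the second one for $\mu<\log2$.

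For $\mu\ge\log2$ we use

$$\|\rho_n\|_2^{-2}\le D_n\le2^{K_n}\le2^{K_n^*}, \tag{12}$$

where the first inequality is Cauchy–Schwarz. Since $K_n^*=\min\{k:\zeta_k<\min_{i\le n}U_i\}$, the strong law gives $K_n^*/\log n\to1/\mu$. This yields the required upper bound, and settles the case $\mu=\infty$.

For $\log2\le\mu<\infty$, fix $\lambda\in(1/2,1)$, choose $M$ as in Lemma 3.3, and put $\alpha=\mu^{-1}\log(1/\lambda)<1$. For $n^{3\delta-1}\le|t|\le\pi$, apply that lemma with $r=0$ and

$$m=\lfloor(\mu h)^{-1}\log(n^{1-2\delta}|t|/\pi)\rfloor.$$

On $\Omega_n$ we have $x_m|t|\ge n^\delta$. So, for large $n$,

$$\mathbb E[|\widehat\rho_n(t)|^2;\Omega_n]\le C(n^{1-2\delta}|t|)^{-\alpha}.$$

Integration gives $\mathbb E[\|\rho_n\|_2^2;\Omega_n]\le C(n^{3\delta-1}+n^{-(1-2\delta)\alpha})$. Use (12), and let $\delta\downarrow0$ and $\lambda\downarrow1/2$ to complete (b).

We have shown that (i) implies (iv), and (iv) clearly implies (iii). By (b), (iii) implies (ii). By (a) and (b), (ii) implies (i). $\square$

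*Proof of Theorem* 2.2(b). Put $O=O_1=\varnothing$ if $\mu\ge\log2$. With probability tending to one, $u\in O$ implies $k_n\in\mathcal S_n$, and $u\notin A$ implies $k_n\notin\mathcal S_n$. By (11), the event $u\in A\setminus O$ requires one of the variables

$$u/\bar\xi_1,\qquad 1-(1-u)/\bar\xi_1$$

to lie in $A_1\setminus O_1$. Both variables have densities and are independent of this null set. Thus $\mathbb P\{u\in A\setminus O\}=0$. $\square$

In the Ewens case with $\theta>1/\log2$, the density of $u/\bar\xi_1$ is positive on $(u,1)$. The open set $O_1$ meets $(u,1)$, because its closure contains $1$. Hence $\mathbb P\{u\in A\}>0$, as stated in Example 2.5.

**6. Proof of Theorem 2.3.** By (D), for $1\le x\le n$,

$$\sum_{j\ge1}\mathbb P_n\{Q_j=x\}\le C\int_0^1\binom nxv^x(1-v)^{n-x}\,\frac{dv}v=\frac Cx. \tag{13}$$

The Markov property then gives

$$\sum_{j\ge2}\mathbb P_n\{Q_{j-1}=x,\ Q_j=y\}\le\frac{C}{xy},\qquad 1\le y\le x.$$

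Taking $x=y$ and summing shows that $\mathbb EK_{n,0}$ is bounded.

Put $J_j=\sum_k\rho_n^{(j)}(k)\rho_n^{(j)}(k+B_j)$. Given $Q_{j-1}=x$ and $Q_j=y$, the mean of $J_j$ equals $p_y(x-y)$, where $p_y$ is a probability mass function depending only on $y$. Since $\sum_{x\ge y}p_y(x-y)/x\le1/y$, we get, for $\alpha\le1$,

$$\mathbb E\sum_{2\le j<K_n^*}Q_j^\alpha J_j\le C\sum_{y\le n}y^{\alpha-2}.$$

The right-hand side is $O(1)$ for $\alpha<1$ and $O(\log n)$ for $\alpha=1$.

If $B_j>0$, then $\|\rho_n^{(j-1)}\|_2^2=\frac12\|\rho_n^{(j)}\|_2^2+\frac12J_j$. An empty box leaves the measure unchanged, and $J_j=0$ for $j=K_n^*$. Iterating from $j=2$ and using (12), we obtain

$$\frac1{D_n}\le\|\rho_n^{(1)}\|_2^2\le2^{1+K_{n,0}}\Big(2^{-K_n^*}+\sum_{2\le j<K_n^*}2^{-j}J_j\Big). \tag{14}$$

*Case $\mu>\log2$.* Choose $(\log2)/\mu<\alpha'<\alpha<1$. Then choose $s\in(0,1)$ with $\mathbb E\bar\xi^s\le2^{-s/\alpha'}$. We have

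$$\mathbb P\{K_y^*>k\}\le\mathbb E\min(1,y\zeta_k)\le y^s2^{-ks/\alpha'}.$$

Given $Q_j=y$, the variable $K_n^*-j$ is distributed like $K_y^*$. So (13) yields, for $H\ge1$,

$$\mathbb P\{2^{K_n^*-j}>HQ_j^\alpha\text{ for some }1\le j<K_n^*\}\le CH^{-s/\alpha'}\sum_{y\ge1}y^{-1+s(1-\alpha/\alpha')}.$$

The series converges. Multiplying (14) by $2^{K_n^*}$, we conclude that

$$\frac{2^{K_n^*}}{D_n}\le O_{\mathbb P}(1)\Big(1+\sum_{2\le j<K_n^*}Q_j^\alpha J_j\Big)=O_{\mathbb P}(1).$$

Together with (12), this proves (a).

*Case $\mu=\log2$.* Put $\Gamma_n=\min_{0\le j<K_n^*}2^jQ_j$. Since $D_n\le2^j(Q_j+1)$ for every $j$, we have $D_n\le2\Gamma_n$.

By [9, Theorem 2.4], the number $Z_n=Q_{K_n^*-1}$ of balls in the last occupied box converges in distribution when $\mu<\infty$. As $\Gamma_n\le2^{K_n^*}Z_n$, inequality (14) gives $1/D_n\le O_{\mathbb P}(\log n)/\Gamma_n$. Therefore

$$\log D_n=\log\Gamma_n+O_{\mathbb P}(\log\log n).$$

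Let $U_{(1)}<\cdots<U_{(n)}$ be the ordered balls, and put $U_{(n+1)}=1$. Represent them by normalized sums of exponential variables. The strong law then shows that $\max_{i\le n+1}|\log(nU_{(i)}/i)|=O_{\mathbb P}(1)$. If $Q_j=i\ge1$, then $U_{(i)}\le\zeta_j\le U_{(i+1)}$. Hence

$$\log(n/\Gamma_n)=\max_{0\le j<K_n^*}(-\log\zeta_j-j\log2)+O_{\mathbb P}(1).$$

The walk on the right is centered, with step variance $\sigma^2$, and $K_n^*/\log_2n\to1$. Donsker's theorem and the reflection principle give (b). $\square$

**7. Proof of Theorem 2.4.** Suppose first that $\mu\ge\log2$. The support of $\rho'$ has measure at most $2^k\zeta_k\Sigma_k$, where $\Sigma_k=\sum_{j>k}\zeta_j/\zeta_k$. For $\varepsilon>0$, evaluate this bound at the first $k$ with $2^k\zeta_k<\varepsilon$. This is a finite stopping time, at which $\Sigma_k$ has the law of the finite variable $\Sigma_0$. Letting $\varepsilon\to0$ shows that the support is null.

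Now let $\mu<\log2$. For real $n\ge1$, redefine $B_j=Q_j=n\zeta_j$, and put $Q_0=n$. Define $\rho_n$ and $\rho_n^{(k)}$ from these numbers as before, now as measures on $\mathbb R$. Then

$$n\|\rho_n*\psi_1\|_\infty=\|\rho'*\psi_{1/n}\|_\infty.$$

We apply the proof of Proposition 4.2 with $\ell=1$ and $n\in[N_0,2N_0]$, using the common value $m=\lfloor(1-2\delta)(\mu h)^{-1}\log N_0\rfloor$. Lemma 4.1 and the kernel bounds hold on $\mathbb R$. The remaining three ingredients are supplied as follows.

*Equidistribution.* The sequence $(Q_k)$ is again Markov. Extend a configuration with $Q_0=x$ by drawing fresh factors and setting $Q_j=x\zeta_j/\zeta_h$ for $0\le j\le h$. Each linear form in Lemma 3.2 now equals $xWw(V)$, with the same $V$ and $W$ as there. Here $w(V)\ne0$ almost surely, since $\sum_{j\le M}v_j\zeta_j$ is a nonconstant affine function of its last factor. By (R) and dominated convergence, Lemma 3.2 holds for real $x>0$ and all $|t|\ge T/x$. Lemma 3.3 follows as before, for all real $t$.

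*The event $\Omega_n$.* Add to (4) the requirement $\sum_{j>k}B_j\le n^{1+\delta}e^{-\mu k}$ for the same values of $k$. This provides the bound on the support used in step (a). By the strong law, $\Omega_n$ almost surely occurs for all large real $n$.

*Reversal.* The substitution $x=n\zeta_{mh}$ preserves the measure $dn/n$. In place of (3) it gives

$$\int_{N_0}^{2N_0}\mathbb P_n\{E,\ x_m\ge1\}\,\frac{dn}n\le\int_1^{2N_0}\overleftarrow{\mathbb P}_{x,m}(E)\,\frac{dx}x\le2^m\eta^{\delta m}\log(2N_0).$$

So (8) holds after integration over $n$.

Steps (a) and (c) are unchanged, and we arrive at

$$\int_{N_0}^{2N_0}\mathbb E\big[\|\rho'*\psi_{1/n}\|_\infty;\Omega_n\big]\,\frac{dn}n\le CN_0^{-c}.$$

Take $N_0=2^j$, multiply by $2^{\beta j}$ with $0<\beta<c$, and sum over $j$. By Fubini's theorem, there is $s\in[1/2,1]$ such that $\sum_j2^{\beta j}\|\rho'*\psi_{s2^{-j}}\|_\infty<\infty$ almost surely. The criterion (17) completes the proof. $\square$

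## APPENDIX

*Smoothing kernels.* Fix an even Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\phi_s(y)=s^{-1}\phi(y/s)$ and $\psi_s=\phi_{s/2}-\phi_s$.

On $\mathbb Z$ we use the restrictions of $\phi_s$ for $s\ge1$, and the convention $\phi_{1/2}=\delta_0$. By Poisson summation, the restriction of $\phi_s$ has Fourier transform $\widehat\phi(st)$ on $[-\pi,\pi]$.

In both settings, $\widehat\psi_\ell$ vanishes for $|t|\le1/\ell$ and for $|t|\ge4/\ell$, and

$$|\psi_\ell(y)|\le C\ell^{-1}(1+|y|/\ell)^{-2}. \tag{15}$$

For every finite measure $\gamma$ we have Bernstein's inequality

$$\|\gamma*\psi_\ell\|_\infty\le C\ell^{-1/q}\|\gamma*\psi_\ell\|_q. \tag{16}$$

It follows from $\psi_\ell=\psi_\ell*\phi_{\ell/4}$ and Hölder's inequality; on $\mathbb Z$ the cases $\ell=1,2$ are trivial.

On $\mathbb R$ the same identity gives $\|(\gamma*\psi_s)'\|_\infty\le Cs^{-1}\|\gamma*\psi_s\|_\infty$. Summing over dyadic scales yields the usual criterion: for $s>0$ and $0<\beta<1$,

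$$\sum_{j\ge0}2^{\beta j}\|\gamma*\psi_{s2^{-j}}\|_\infty<\infty\quad\Longrightarrow\quad\gamma\text{ has a }\beta\text{-Hölder density}. \tag{17}$$

*Singular factors.* The next statement serves only to verify (R). It rests on a theorem of Orponen, de Saxcé and Shmerkin [13], which sharpens one of Bourgain [3]. Let $Y_1,\ldots,Y_b$ be independent variables in $[-1,1]$ whose laws have finite $s$-energy, where $0<s\le1$ and $bs>1$. The theorem asserts that the characteristic function of $Y_1\cdots Y_b$ decays at a power rate.

PROPOSITION A.1. *If $\mathbb P\{\xi\in I\}\le C|I|^{s_0}$ for some $s_0\in(0,1]$ and all intervals $I$, then* (R) *holds.*

PROOF. Fix $0<s<s_0$ and an integer $b>1/s$. Conditionally on $\xi\in[\varepsilon,1-\varepsilon]$, both $\bar\xi$ and $1/\bar\xi$ are bounded and have laws of finite $s$-energy. Apply the quoted theorem after rescaling. It shows that the moduli of the characteristic functions of $\zeta_b$ and $1/\zeta_b$ have upper limits at most $b\,\mathbb P\{\xi\notin[\varepsilon,1-\varepsilon]\}$ at infinity. Let $\varepsilon\to0$. $\square$

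## REFERENCES

[1] Arratia, R., Barbour, A. D. and Tavaré, S. (2003). *Logarithmic Combinatorial Structures: A Probabilistic Approach*. European Mathematical Society, Zürich.

[2] Baker, S., Koivusalo, H., Troscheit, S. and Zhang, X. (2025). On the Fourier transform of random Bernoulli convolutions. Preprint.

[3] Bourgain, J. (2010). The discretized sum-product and projection theorems. *J. Anal. Math.* **112** 193–236.

[4] Brito, G., Fowler, C., Junge, M. and Levy, A. (2018). Ewens sampling and invariable generation. *Combin. Probab. Comput.* **27** 853–891.

[5] Eberhard, S., Ford, K. and Green, B. (2016). Permutations fixing a $k$-set. *Int. Math. Res. Not.* **2016** 6713–6731.

[6] Erdős, P. (1939). On a family of symmetric Bernoulli convolutions. *Amer. J. Math.* **61** 974–976.

[7] Gnedin, A. V. (2004). The Bernoulli sieve. *Bernoulli* **10** 79–96.

[8] Gnedin, A., Iksanov, A. and Marynych, A. (2010). Limit theorems for the number of occupied boxes in the Bernoulli sieve. *Theory Stoch. Process.* **16**(32), no. 2, 44–57.

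[9] Gnedin, A. V., Iksanov, A. M., Negadajlov, P. and Rösler, U. (2009). The Bernoulli sieve revisited. *Ann. Appl. Probab.* **19** 1634–1655.

[10] Łuczak, T. and Pyber, L. (1993). On random generation of the symmetric group. *Combin. Probab. Comput.* **2** 505–512.

[11] Maier, H. and Tenenbaum, G. (1984). On the set of divisors of an integer. *Invent. Math.* **76** 121–128.

[12] Mauldin, R. D. and Simon, K. (1998). The equivalence of some Bernoulli convolutions to Lebesgue measure. *Proc. Amer. Math. Soc.* **126** 2733–2736.

[13] Orponen, T., de Saxcé, N. and Shmerkin, P. (2023). On the Fourier decay of multiplicative convolutions. arXiv:2309.03068.

[14] Pemantle, R., Peres, Y. and Rivin, I. (2016). Four random permutations conjugated by an adversary generate $S_n$ with high probability. *Random Structures Algorithms* **49** 409–428.

[15] Peres, Y., Simon, K. and Solomyak, B. (2006). Absolute continuity for random iterated function systems with overlaps. *J. London Math. Soc.* **74** 739–756.

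[16] Pitman, J. and Yakubovich, Yu. (2019). Gaps and interleaving of point processes in sampling from a residual allocation model. *Bernoulli* **25** 3623–3651.

[17] Shmerkin, P. (2019). On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. *Ann. of Math.* **189** 319–391.
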